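# Gap-free quantum algorithms and optimal copy complexity for semidefinite optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give end-to-end complexity bounds for semidefinite programs (SDPs) whose matrices are linear combinations of quantum states. Minervini, Liu, and Wilde solve such SDPs with Bose–Einstein thermal operators. Their cost depends on the smallest eigenvalue $\lambda_{\min}$ of the dual slack operator, whose low-temperature behavior they leave open. We show that $\lambda_{\min}$ is asymptotically proportional to the temperature, and that a lower bound on it implies a bound $R$ on the primal trace. We then give a hybrid quantum–classical algorithm that needs no spectral assumption. For $c$ constraints, dual size $B$, precision $\varepsilon$, and $\gamma=RB/\varepsilon$, it makes $\widetilde O(c^{5/2}\gamma+c\gamma^{3/2})$ state-preparation queries in any dimension $d$. The best previous dimension-independent bound known to us is $\widetilde O(\sqrt c\,\gamma^4+\gamma^{15/2})$. For block-encoded inputs, our algorithm makes $\widetilde O((c^{5/2}+c\sqrt d)\gamma)$ queries. Finally, when only copies of the states are available and inequality constraints are allowed, we prove that $\widetilde\Theta(\gamma^2\min\{c,d,\gamma^2\})$ copies of each state are necessary and sufficient to estimate the optimal value.

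## I. Introduction

### A. Background and motivation

Semidefinite programming asks for the least value of $\operatorname{Tr}[HX]$ over $d\times d$ operators $X\ge0$ obeying $c$ linear constraints $\operatorname{Tr}[Q_iX]=q_i$. In quantum information, $d$ is often exponentially large, and the data are often built from states that can be prepared but not written down. Following the first quantum SDP solver [5], this setting was formalized as the quantum state model [6]. Van Apeldoorn and Gilyén [7] gave solvers for this model and for block-encoded inputs, and their work remains the usual quantum benchmark [8]. These solvers use matrix multiplicative weights (MMW), and their cost is a high power of the inverse precision.

A second approach treats an SDP as a thermodynamic system [1–4]. Minervini, Liu, and Wilde [1] regularize the standard form with the Bose–Einstein entropy at temperature $T$. In the quantum state model, they bound the cost of estimating the optimal value to precision $\varepsilon$ by

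$$
\widetilde O\!\left(\frac{c^{5/2}\,\|\mu_T^\star\|^2\,\|\alpha\|_1^3\,\|h\|_1\,T^4}{\lambda_{\min}^5\,L_T^{1/2}\,\varepsilon^{5/2}}\right).\tag{1}
$$

Here $\mu_T^\star$ is the optimal dual vector and $L_T$ is a smoothness parameter. The norms $\|\alpha\|_1$ and $\|h\|_1$ are those of the coefficients of the $Q_i$ and of the slack operator $K_\mu=H-\mu\cdot Q$. The number $\lambda_{\min}$ bounds $K_\mu$ from below along the optimization trajectory.

Since $\lambda_{\min}$ vanishes with $\varepsilon$, the bound (1) does not determine the dependence on precision. Ref. [1] poses the behavior of $\lambda_{\min}$, and the resulting end-to-end complexity, as an open problem. We settle the first question and replace (1) by a bound with no spectral parameters.

### B. Approach and technical overview

The eigenvalue $\lambda_{\min}$ is determined by the largest occupation number of the thermal operator. It is therefore of order $T$, and any lower bound on it also bounds the trace of an optimal solution. Given a trace bound, the SDP becomes the minimization of the top eigenvalue $\Phi(y)$ of an affine family of Hamiltonians $A(y)$.

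We minimize $\Phi$ by a cutting-plane method. Each cut comes from coupling one nearly extremal state of $A(y)$ to $c+1$ pointers while $A(y)$ acts on it. The pointer positions define a random affine function. This function lies below $\Phi$, up to pointer noise, for every input state. Energy conservation shows that it nearly touches $\Phi$ at $y$. The latter argument uses only the values of $\Phi$ near $y$, so it needs no spectral gap.

Joint pointer measurements go back to Arthurs and Kelly [9], and the protection of a state by its Hamiltonian to Ref. [10]. The readout is that of quantum gradient estimation [11, 12]. Wada and Yoshioka [13] use Hamiltonian evolution to learn from few copies of a unique, gapped ground state. Our contribution here is the gap-free analysis, with pointers shaped to the current search region.

When only copies are available, we apply the quantum OR bound [15] twice: over candidate eigenvectors, and over a net of dual vectors. The matching lower bound transfers classical moment matching [16] to coherent states.

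### C. Main contributions and paper organization

After fixing notation in Section II, we establish the following results.

- **Low-temperature law (Section III).** We compute $\lim_{T\to0}\lambda_{\min}/T$. It follows that (1) is of order $\varepsilon^{-3}$ on a fixed instance.
- **End-to-end query complexity (Sections IV A–C).** We give a solver whose cost is of order $\varepsilon^{-3/2}$ uniformly in the dimension. At fixed dimension it has the optimal order $\varepsilon^{-1}$. Both orders hold up to logarithms.
- **Optimal copy complexity (Section IV D).** We determine the number of copies required, up to logarithms, jointly in the precision, the dimension, and the number of constraints.

Section IV E compares these results with other solvers, and Section V lists open problems. Proofs are in the appendices.

## II. Notation and preliminaries

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_1$ for the $\ell_1$ or trace norm, and $\|v\|_C=\|C^{-1/2}v\|$. The symbols $\widetilde O$ and $\widetilde\Theta$ hide polylogarithmic factors in the parameters $c$, $m$, and $\gamma$ defined below. Algorithms succeed with probability at least $2/3$.

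We allow a subset $\mathcal I\subseteq[c]$ of the constraints to be inequalities:

$$
E=\min_{X\ge0}\{\operatorname{Tr}[HX]:\ \operatorname{Tr}[Q_iX]=q_i\ (i\notin\mathcal I),\ \operatorname{Tr}[Q_iX]\le q_i\ (i\in\mathcal I)\}.
$$

Ref. [1] treats $\mathcal I=\emptyset$. Dual vectors satisfy $\mu_i\le0$ for $i\in\mathcal I$, and they are feasible if $K_\mu\ge0$.

**Definition 1 (Quantum state model).** With $Q_0=H$, the input is

$$
Q_i=\alpha_{i,0}I+\sum_{k=1}^m\alpha_{i,k}\rho_k\qquad(0\le i\le c),
$$

with known nonzero real coefficient vectors $\alpha_i$ and unknown states $\rho_k$. The *weight* of such a combination is the $\ell_1$ norm of its coefficients. A *query* is a controlled use of $\sum_k|k\rangle\langle k|\otimes U_k$ or its inverse, where $U_k$ prepares a purification of $\rho_k$. With *copy access*, the algorithm receives only copies of the $\rho_k$.

**Assumption 1.** Numbers $R$ and $B$ are known such that some optimal $X^\star$ has $\operatorname{Tr}X^\star\le R$, and some feasible dual vector satisfies

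$$
\mu\cdot q\ge E-\varepsilon/2,\qquad \|\alpha_0\|_1+\sum_{i=1}^c|\mu_i|\,\|\alpha_i\|_1\le B.\tag{2}
$$

We set $\gamma=RB/\varepsilon$ and take $\gamma\ge2$. We also take $|q_i|\le R\|\alpha_i\|_1$. This is automatic for equalities. For inequalities it can be arranged by lowering $q_i$, which preserves $E$ and the assumption.

We use two simulation results for a combination $A$ of weight $O(1)$ and a time $t\ge1$. Controlled evolution $e^{-itA}$ can be implemented to error $\eta$ with $O(t+\ln(1/\eta))$ queries, even if the coefficients are read from a quantum register [17]. Ref. [1] uses the same cost accounting. The evolution can also be implemented to diamond-norm error $\eta$ from $O(t^2/\eta)$ copies [18].

## III. Bose–Einstein thermal operators at low temperature

In this section $\mathcal I=\emptyset$ and the primal is strictly feasible. We also assume that $K_{\bar\mu}>0$ for some $\bar\mu$, since otherwise the regularized dual has an empty domain.

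Let $S_{\rm BE}(X)=\operatorname{Tr}[(X+I)\ln(X+I)-X\ln X]$. By [1, Theorem 1], the feasible minimizer of $\operatorname{Tr}[HX]-TS_{\rm BE}(X)$ is

$$
X_T=(e^{K_T/T}-I)^{-1},\qquad K_T:=K_{\mu_T^\star}>0.
$$

**Theorem 1 (Low-temperature law).** Suppose that $q\ne0$, and let $X_0$ be the optimal solution of the SDP with the largest Bose–Einstein entropy. As $T\to0^+$,

$$
X_T\to X_0,\qquad \operatorname{Tr}[HX_T]-E=o(T),\qquad \frac{\lambda_{\min}(K_T)}{T}\to\ln\!\Big(1+\frac1{\|X_0\|}\Big).
$$

Moreover, for every $T>0$ and every optimal $X^\star$,

$$
\lambda_{\min}(K_T)\operatorname{Tr}X^\star\le E-\mu_T^\star\cdot q\le\operatorname{Tr}[K_TX_T].\tag{3}
$$

*Proof.* See Appendix A. ∎

The convergence of $X_T$ is a standard penalty argument. Related zero-temperature limits appear in Ref. [19] for superlinear regularizers, a class that excludes $-S_{\rm BE}$.

**Remark 1 (Consequences for the bound (1)).** Fix an instance and use a schedule $T=\Theta(\varepsilon)$ from Ref. [1]. At the optimum, Theorem 1 gives $\lambda_{\min}=\Theta(\varepsilon)$ and hence $L_T=\Theta(1/\varepsilon)$. Thus (1) is of order $\varepsilon^{-3}$.

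The spectral parameters also carry a dependence on the dimension. The input model of Ref. [1] has no identity term. So if $K_T$ has ground-space degeneracy $d_0$ and gap $\Delta$, then $\|h\|_1\ge\operatorname{Tr}K_T\ge(d-d_0)\Delta$. The quantities $\|h\|_1$, $d_0$, and $1/\Delta$ therefore cannot all be polylogarithmic in $d$.

**Remark 2 (A spectral promise implies a trace bound).** Each temperature schedule of Ref. [1] for error $\varepsilon/2$ ensures $\operatorname{Tr}[K_TX_T]\le\varepsilon/2$. For the entropy-based schedule, this follows from $\operatorname{Tr}[K_TX_T]\le TS_{\rm BE}(X_T)$.

Suppose a bound $\lambda\le\lambda_{\min}(K_T)$ is known, as the estimators of Ref. [1] require, and $B$ satisfies the second inequality of (2) at $\mu_T^\star$. By (3), Assumption 1 then holds with $R=\varepsilon/(2\lambda)$. The upper bounds below thus apply with $\gamma=O(B/\lambda)$, without a separately supplied trace bound.

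## IV. Quantum algorithms for semidefinite programming without spectral assumptions

### A. Reduction to eigenvalue minimization

Let $f_R(\mu)=\mu\cdot q+R\min\{0,\lambda_{\min}(K_\mu)\}$. Every dual vector satisfies

$$
f_R(\mu)\le\mu\cdot q+\operatorname{Tr}[K_\mu X^\star]\le E.
$$

As in Ref. [7], we adjoin one dimension. Define

$$
A_0=-\frac{H\oplus0}{6B},\qquad A_i=\frac{(Q_i\oplus0)-(q_i/R)I}{6\|\alpha_i\|_1},\qquad A(y)=A_0+\sum_{i=1}^cy_iA_i,
$$

$$
\Phi(y)=\lambda_{\max}(A(y)),\qquad \mathcal Y=\{y:\|y\|_1\le1,\ y_i\le0\ (i\in\mathcal I)\},\qquad \Phi^\star=\min_{\mathcal Y}\Phi .
$$

Count the new basis vector as a known input state. Then each $A_i$ has weight at most $1/2$, so $A(y)$ has weight at most one on $\mathcal Y$. The function $\Phi$ is convex and $1/2$-Lipschitz in the $\ell_1$ norm.

For $\mu_i=By_i/\|\alpha_i\|_1$, we have $f_R(\mu)=-6RB\,\Phi(y)$. Assumption 1 therefore gives

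$$
E-\varepsilon/2\le-6RB\,\Phi^\star\le E.\tag{4}
$$

It suffices to find $\Phi^\star$ within $1/(12\gamma)$. The algorithms below use $\delta=1/(1000\gamma)$.

**Lemma 1 (Probe state).** Let $A=a_0I+\sum_ka_k\rho_k$ act on $\mathbb C^n$ with weight at most one, and let $0<\delta\le1/2$. Put

$$
\bar\rho=\sum_{k\ge1}|a_k|\rho_k,\qquad \tau=\tfrac12\bar\rho+\big(1-\tfrac12\operatorname{Tr}\bar\rho\big)\frac In .
$$

Let $\Pi$ project onto the eigenvalues of $A$ that are at least $\lambda_{\max}(A)-2\delta$. Then $\operatorname{Tr}[\Pi\tau]\ge\frac14\max\{\delta,1/n\}$. Also, $\tau\ge\frac12\delta^2\sigma$ for some state $\sigma$ supported on $\Pi$.

**Lemma 2 (Evaluation).** For $y\in\mathcal Y$, one can obtain an estimate $\hat\Phi(y)$ within $\delta$ of $\Phi(y)$, together with a state supported on eigenvalues of $A(y)$ that are at least $\Phi(y)-\delta$. With error $\eta$, this takes

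$$
\delta^{-1}\sqrt{\min\{\delta^{-1},d\}}\;\operatorname{polylog}(1/(\delta\eta))
$$

queries.

*Proofs.* See Appendices B 1 and B 2. ∎

Lemma 2 is ground-state preparation [20] started from $\tau$. Liu, Wang, and Yu [21] gave a closely related rank-independent estimator for the operator norm of a difference of two states.

### B. Quantum algorithm for measuring a cutting plane

Fix $y\in\mathcal Y$, an invertible real $c\times c$ matrix $S$, and $\kappa,t>0$. Set $M_0=\kappa A(y)$, and $M_j=\sum_{i=1}^cS_{ij}A_i$ for $j\in[c]$. The *pointer measurement* has three steps.

1. Prepare $c+1$ pointers with momentum wave function $\phi(\xi)$, where $\phi>0$ and $\phi^2$ is the standard Gaussian density of $\xi=(\xi_0,\xi')\in\mathbb R^{1+c}$.
2. Evolve the pointers and a system state $\sigma$ for time $t$ under $G(\xi)=A(y)+\sum_{j=0}^c\xi_jM_j$.
3. Measure the pointer positions $x$, and output the affine function

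$$
\ell(z)=\frac{u(z)\cdot x}{t},\qquad u(z)=\big(1/\kappa,\ S^{-1}(z-y)\big).
$$

The vector $u(z)$ is chosen so that $u(z)\cdot M=A(z)$.

**Proposition 1 (Gap-free cutting plane).**

(a) For every state $\sigma$, every $z\in\mathbb R^c$, and every $s\ge0$,

$$
\Pr[\ell(z)>\Phi(z)+s]\le\exp\!\big(-2t^2s^2/\|u(z)\|^2\big).
$$

(b) Let $\operatorname{Tr}[\sigma A(y)]\ge\Phi(y)-\delta$, $t\kappa\ge1/\delta$, and $\Gamma\ge0$. Suppose that a standard Gaussian $\xi$ satisfies

$$
|\kappa\xi_0|\le\tfrac12,\qquad\max_\pm\Phi(y\pm4S\xi')\le\Phi(y)+\Gamma\tag{5}
$$

with probability at least $1-\delta$. Then $\Pr[\ell(y)\ge\Phi(y)-4\Gamma-12\delta]\ge1/2$.

*Proof.* See Appendix B 3. Part (a) is a Paley–Wiener estimate of the kind used in the Weyl functional calculus [14]. Part (b) follows from energy conservation. ∎

### C. Hybrid quantum–classical algorithm and end-to-end complexity

We insert this measurement into the center-of-gravity method [22]. Condition (5) with a useful $\Gamma$ may fail at the centroid, so the algorithm first takes a few short steps *uphill*. Each step multiplies the excess over the target level by $9/8$. The ascent therefore ends while still close to the centroid.

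> **Algorithm 1: Cutting-plane test at level $\theta$**
>
> **Data:** $\theta\in[-1,1]$; $L=\lceil C_0\ln(c/\delta)\rceil$ for a large universal constant $C_0$; $\kappa=1/L$; $t=13L^4c^{3/2}/\delta$.
>
> **Result:** A point $y\in\mathcal Y$ with $\Phi(y)\le\theta+51\delta$, or the conclusion $\Phi^\star>\theta$.
>
> Set $P\leftarrow\mathcal Y$, and repeat the following $\lceil4c\ln(1/\delta)\rceil$ times.
>
> 1. **Centering.** Let $\bar z$ and $C$ be the mean and covariance of the uniform distribution on $P$. Classically find $y$ and $\hat C$ with $\|y-\bar z\|_C\le1/20$ and $C/2\le\hat C\le C$. Set $S\leftarrow\hat C^{1/2}/(4L^3\sqrt c)$.
> 2. **Evaluation.** Set $V\leftarrow\hat\Phi(y)-\theta$. If $V\le50\delta$, return $y$.
> 3. **Ascent.** Draw $L$ standard Gaussian vectors $\zeta$, and estimate $\Phi$ at the points $y\pm4LS\zeta$. If an estimate exceeds $\theta+9V/8$, move $y$ to that point, set $V$ to that estimate minus $\theta$, and repeat this step.
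> 4. **Measurement.** Run the pointer measurement on a state from Lemma 2. Repeat, at most $L$ times, until $\ell(y)>\theta+2\delta$.
> 5. **Cut.** Set $P\leftarrow P\cap\{z:\ell(z)\le\ell(y)\}$.
>
> If no point was returned, conclude that $\Phi^\star>\theta$.

**Theorem 2 (End-to-end query complexity).** Under Assumption 1, binary search with Algorithm 1 returns an estimate of $E$ within $\varepsilon$ and a dual vector with $f_R(\mu)\ge E-\varepsilon$. It uses

$$
\widetilde O\!\left(c^{5/2}\gamma+c\,\gamma\sqrt{\min\{\gamma,d\}}\right)\tag{6}
$$

queries. The additional gates per query and the classical work are polynomial in $c$, $m$, $\ln\gamma$, and the number of qubits. Conversely, $\Omega(\gamma)$ queries are necessary already for $c=d=2$.

*Proof.* See Appendix B 4 for the upper bound and Appendix D 3 for the lower bound. ∎

**Remark 3 (Block-encoded inputs).** Suppose instead that the oracle block-encodes matrices $Q_i/b_i$, and replace $\|\alpha_i\|_1$ by $b_i$ throughout. Linear combinations can still be simulated at the same cost [17], and Lemma 2 can start from the maximally mixed state. The rest of the proof is unchanged and gives $\widetilde O((c^{5/2}+c\sqrt d)\gamma)$ queries.

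### D. Optimal copy complexity

**Theorem 3 (Copy complexity).** Under Assumption 1, $E$ can be estimated within $\varepsilon$ from

$$
\widetilde O\big(\gamma^2\min\{c,d,\gamma^2\}\big)
$$

copies of each input state.

Conversely, let $c$, $d$, and $\gamma$ exceed a universal constant. On instances with at most $c$ constraints and dimension at most $d$,

$$
\Omega\big(\gamma^2\min\{c,d,\gamma^2\}/\ln^4\gamma\big)
$$

copies are necessary. This holds even if the primal and dual are strictly feasible, $Q_1,\dots,Q_c$ are known, and $-H$ is a pure state. If only equality constraints are allowed, the lower bound holds with $\min\{c,d,\gamma\}$ in place of $\min\{c,d,\gamma^2\}$.

*Proof.* See Appendices C and D. ∎

The factor $\min\{c,d,\gamma^2\}$ has no classical counterpart. For states diagonal in a known basis, empirical frequencies solve the problem with $\widetilde O(\gamma^2)$ copies of each state.

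As a special case, take $H=\pm(\rho_1-\rho_2)$ with the single constraint $\operatorname{Tr}X=1$. Theorem 3 then estimates $\|\rho_1-\rho_2\|$ from $\widetilde O(\varepsilon^{-2})$ copies, whatever the ranks.

### E. Comparison with other SDP solvers

#### 1. Bose–Einstein solver

Theorem 2 solves the same estimation problem as Ref. [1], in an input model that contains theirs. On a fixed instance, it lowers the order of the bound from $\varepsilon^{-3}$ to $\varepsilon^{-1}$. Under the spectral promise of Remark 2, the whole algorithm costs

$$
\widetilde O\big(c^{5/2}B/\lambda_{\min}+c\,(B/\lambda_{\min})^{3/2}\big),
$$

with no further dependence on $T$ or $\varepsilon$. No assumption on the trajectory is needed. Since (1) and (6) use different parameters, we do not claim that (6) is smaller for every parameter choice.

#### 2. Quantum MMW solver

For input normalizations of order one, our $\gamma$ agrees up to constants with that of Ref. [7]. The query bounds, omitting logarithms, are as follows.

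| Input model | Ref. [7] | This work | Improvement when |
|---|---|---|---|
| Quantum states | $\sqrt c\,\gamma^4+\gamma^{15/2}$ | $c^{5/2}\gamma+c\,\gamma^{3/2}$ | $c\ll\gamma^{13/5}$ |
| Block-encodings | $\sqrt c\,\gamma^4+\sqrt d\,\gamma^5$ | $c^{5/2}\gamma+c\sqrt d\,\gamma$ | $c\ll\gamma^{3/2}$ |

The MMW solver remains preferable for very many constraints at coarse precision. It also returns an implicit primal solution, which ours does not.

#### 3. Generic reductions

Operator-norm tomography [26] followed by a classical solver takes $\widetilde O(cd\gamma)$ queries. The bound (6) replaces the factor $d$ by $c^{3/2}+\sqrt{\min\{\gamma,d\}}$.

One could also combine Lemma 2 with the approximately convex optimizer of Ref. [27]. That takes $\widetilde O(c^{9/2})$ evaluations at accuracy $\Theta(1/(c\gamma))$, for $\widetilde O(c^6\gamma^{3/2})$ queries in total. The pointer measurement lowers the coefficient of $\gamma^{3/2}$ from $c^6$ to $c$.

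## V. Conclusion

The spectral parameter of the Bose–Einstein solver is proportional to the temperature, and a promise on it implies a trace bound. Under a trace bound alone, SDPs in the quantum state model can be solved with $\widetilde O(c^{5/2}\gamma+c\gamma^{3/2})$ queries, and their copy complexity is $\widetilde\Theta(\gamma^2\min\{c,d,\gamma^2\})$.

Three questions remain open. First, the optimal dimension-independent query exponent of $\gamma$ lies between $1$ and $3/2$. Second, the copy-optimal measurement ranges over a net that can be exponentially large, and we do not know an efficient implementation. Third, for equality constraints alone, our copy bounds match only when $\min\{c,d\}=\widetilde O(\gamma)$.

## Appendix A: Proof of Theorem 1

Let $\bar\lambda=\lambda_{\min}(K_{\bar\mu})>0$. Every feasible $X$ satisfies $\operatorname{Tr}[HX]\ge\bar\mu\cdot q+\bar\lambda\operatorname{Tr}X$. The optimal set is therefore nonempty, convex, and compact. Strict concavity of $S_{\rm BE}$ makes $X_0$ unique, and $q\ne0$ gives $X_0\ne0$.

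Optimality of $X_T$ gives

$$
0\le\operatorname{Tr}[HX_T]-E\le T\big(S_{\rm BE}(X_T)-S_{\rm BE}(X_0)\big).\tag{A1}
$$

The scalar entropy is $\ln(1+x)+x\ln(1+1/x)$, which lies in $[0,x+1]$. Hence

$$
\bar\mu\cdot q+\bar\lambda\operatorname{Tr}X_T-E\le T(\operatorname{Tr}X_T+d),
$$

so $X_T$ is bounded for $T\le\bar\lambda/2$.

By (A1), every limit point of $X_T$ as $T\to0$ is optimal and has entropy at least $S_{\rm BE}(X_0)$. Thus $X_T\to X_0$, and the right side of (A1) is $o(T)$. The third limit follows from the identity $\lambda_{\min}(K_T)=T\ln(1+1/\|X_T\|)$.

Finally, (3) follows from

$$
\lambda_{\min}(K_T)\operatorname{Tr}X^\star\le\operatorname{Tr}[K_TX^\star]=E-\mu_T^\star\cdot q\le\operatorname{Tr}[HX_T]-\mu_T^\star\cdot q=\operatorname{Tr}[K_TX_T].\qquad∎
$$

## Appendix B: Quantum algorithms and complexity analysis

### 1. Proof of Lemma 1 (probe state)

We may take $a_0=0$. Since $\tau\ge I/(2n)$, we have $\operatorname{Tr}[\Pi\tau]\ge1/(2n)$. Clearly $A\le\bar\rho$. Also $A^2\le\bar\rho$, because for every vector $w$,

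$$
\|Aw\|^2\le\Big(\sum_k|a_k|\,\|\rho_kw\|\Big)^2\le\sum_k|a_k|\langle w|\rho_k^2|w\rangle\le\langle w|\bar\rho|w\rangle .
$$

Suppose that $\lambda_{\max}(A)\ge\delta$, and let $v$ be a top eigenvector. Then $\langle v|\bar\rho|v\rangle\ge\delta$ and $\bar\rho\ge\delta^2|v\rangle\langle v|$. Both claims follow with $\sigma=|v\rangle\langle v|$.

Otherwise, all eigenvalues outside $\Pi$ are below $-\delta$. There are at most $1/\delta$ of them, since $\|A\|_1\le1$. Thus $\operatorname{Tr}\Pi/n\ge1/(1+1/\delta)\ge\delta/2$. This gives $\tau\ge\frac\delta4\,\Pi/\operatorname{Tr}\Pi$, which implies both claims. ∎

### 2. Proof of Lemma 2 (evaluation)

Use Lemma 1 with $\delta'=\delta/4$. A purification of $\tau$ costs one query.

Given a threshold $\vartheta$, boosted phase estimation marks eigenvalues at least $\vartheta+\delta'$ and leaves eigenvalues at most $\vartheta$ unmarked. It costs $O(1/\delta)$ queries, up to logarithms of the inverse error. Apply fixed-point amplitude amplification [17] with $O(\sqrt{\min\{1/\delta,d\}})$ rounds, again up to logarithms.

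Up to the chosen error, a marked outcome occurs whenever $\vartheta\le\Phi(y)-3\delta'$, and any marked outcome leaves a state supported above $\vartheta$. Binary search on a grid of spacing $\delta'$ finds a successful threshold $\vartheta$ such that $\vartheta+\delta'$ failed. Then $\Phi(y)-4\delta'<\vartheta<\Phi(y)$. Return $\vartheta$ and its marked state. ∎

### 3. Proof of Proposition 1 (gap-free cutting plane)

*Part (a).* By linearity, take $\sigma=|v\rangle\langle v|$. The final state in the momentum representation is $\Psi(\xi)=\phi(\xi)e^{-itG(\xi)}v$. Its position wave function is

$$
\hat\Psi(x)=(2\pi)^{-(c+1)/2}\int e^{ix\cdot\xi}\,\Psi(\xi)\,d\xi .
$$

The function $\Psi$ is entire, and for real $u$,

$$
|\phi(\xi+iu)|^2=\phi(\xi)^2e^{\|u\|^2/2},\qquad
\big\|e^{-itG(\xi+iu)}\big\|=\big\|e^{-itG(\xi)+t\,u\cdot M}\big\|\le e^{t\lambda_{\max}(u\cdot M)}.
$$

The last inequality holds because a solution of $\dot w=(-iG+u\cdot M)w$ satisfies $\frac{d}{ds}\|w\|^2=2\langle w|u\cdot M|w\rangle$.

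Shifting the contour shows that $e^{u\cdot x}\hat\Psi(x)$ is the transform of $\Psi(\xi+iu)$. Plancherel's theorem then gives

$$
\mathbb E\,e^{2u\cdot x}\le\exp\!\big(2t\lambda_{\max}(u\cdot M)+\|u\|^2/2\big).
$$

Rescale $u$ by $2ts/\|u\|^2$ and apply Markov's inequality:

$$
\Pr\big[u\cdot x/t>\lambda_{\max}(u\cdot M)+s\big]\le e^{-2t^2s^2/\|u\|^2}.\tag{B1}
$$

Taking $u=u(z)$ proves (a).

*Part (b).* Let $D=\Phi(y)I-A(y)$, so that $0\le D\le2I$, and let $Z=\Phi(y)-\ell(y)$. For fixed $\xi$, write $\langle\cdot\rangle_s$ for expectation in the state $e^{-isG(\xi)}\sigma e^{isG(\xi)}$.

The position $x_0=i\,\partial/\partial\xi_0$ has initial mean zero and satisfies $i[G,x_0]=M_0$. Therefore

$$
\mathbb EZ=\mathbb E_\xi\,\frac1t\int_0^t\langle D\rangle_s\,ds .
$$

Fix $\xi$ satisfying (5). Put $a=1+\kappa\xi_0\ge1/2$ and $W=\sum_{j\ge1}\xi_jM_j$. Since $A(y)\pm4W=A(y\pm4S\xi')$, condition (5) gives

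$$
\pm4W\le D+\Gamma I.
$$

The energy $G=a\Phi(y)I-aD+W$ is conserved, so

$$
a\langle D\rangle_s-a\langle D\rangle_0=\langle W\rangle_s-\langle W\rangle_0\le\tfrac14\big(\langle D\rangle_s+\langle D\rangle_0+2\Gamma\big).
$$

Rearranging and using $a\ge1/2$ gives $\langle D\rangle_s\le3\langle D\rangle_0+2\Gamma\le3\delta+2\Gamma$. The values of $\xi$ that violate (5) contribute at most $2\delta$. Hence $\mathbb EZ\le2\Gamma+5\delta$.

By part (a), the negative part of $Z$ has mean at most $\int_0^\infty e^{-2t^2\kappa^2s^2}ds\le\delta$. Its positive part thus has mean at most $2\Gamma+6\delta$. Markov's inequality proves (b). ∎

### 4. Proof of Theorem 2 (upper bound)

We use the following facts. In the first three, $P\subset\mathbb R^c$ is a convex body with centroid $\bar z$ and covariance $C$.

- **(F1)** $\{z:\|z-\bar z\|_C\le1\}\subseteq P\subseteq\{z:\|z-\bar z\|_C\le c+1\}$ [23].
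- **(F2)** A halfspace containing $y$ contains at least a fraction $1/e-\|y-\bar z\|_C$ of the volume of $P$ [22].
- **(F3)** For a polytope $P$, the centering step can be done by random sampling in polynomial time, with logarithmic dependence on the inverse failure probability [22].
- **(F4)** If a symmetric convex set $\mathcal K$ has Gaussian measure at least $3/4$, then the complement of $L\mathcal K$ has measure at most $3^{-L/2}$ for $L\ge1$ [24].

Run every subroutine with error $e^{-L}$. There are $\operatorname{poly}(c,L)$ exceptional events below, each of probability at most $\operatorname{poly}(c,L)\,e^{-\Omega(L)}$. For large $C_0$, their total probability is below $1/3$.

*Step 1: The ascent stays near the centroid.* Initially $V>50\delta$, and always $V\le3$. There are therefore at most $9\ln(1/\delta)<L$ moves.

Outside an exceptional event, every sampled $\zeta$ has $\|\zeta\|_\infty\le\sqrt L$, so $\|4LS\zeta\|_C\le L^{-3/2}$. Every examined point is then within $1/20+L^{-1/2}\le1/10$ of $\bar z$ in the norm $\|\cdot\|_C$. By (F1), it lies in $P\subseteq\mathcal Y$.

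*Step 2: The measurement succeeds.* At each point $y$ of the ascent, consider the symmetric convex set

$$
\mathcal K=\Big\{\zeta:\max_\pm\Phi(y\pm4LS\zeta)\le\theta+\tfrac98V+\delta\Big\}.
$$

Any sample outside $\mathcal K$ causes a move. So the probability that the ascent stops at a point where $\mathcal K$ has measure below $3/4$ is at most $L(3/4)^L$.

Otherwise (F4) applies at the final point. Since $\theta+V\le\Phi(y)+\delta$, condition (5) holds with $\Gamma=V/8+2\delta$, except with probability $3^{-L/2}+2e^{-L^2/8}\le\delta$. By Proposition 1(b), each measurement gives

$$
\ell(y)\ge\Phi(y)-V/2-20\delta\ge\theta+V/2-21\delta>\theta+2\delta
$$

with probability at least $1/2$. Failure of all $L$ attempts is an exceptional event.

*Step 3: The conclusion is correct.* Suppose that $\Phi^\star=\Phi(y^\star)\le\theta$. The polytope $P^\star=(1-\delta)y^\star+\delta\mathcal Y$ has at most $2c+1$ vertices and volume $\delta^c\operatorname{vol}(\mathcal Y)$. On it, $\Phi\le\theta+\delta$.

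Assume inductively that $P^\star\subseteq P$. By (F1), each vertex $z$ of $P^\star$ satisfies

$$
\|u(z)\|\le L+4\sqrt2\,L^3\sqrt c\,(c+1.1)\le13L^3c^{3/2}.
$$

By Proposition 1(a), $\ell(z)\le\theta+2\delta<\ell(y)$, except with probability $e^{-2L^2}$. Since $\ell$ is affine, the cut preserves $P^\star$.

The slope of $\ell$ is nonzero almost surely. By Step 1 and (F2), each cut retains between $1/4$ and $3/4$ of the volume. After $\lceil4c\ln(1/\delta)\rceil$ cuts, the volume would be less than that of $P^\star$. Hence the algorithm returns a point whenever $\Phi^\star\le\theta$. Any returned point has $\Phi(y)\le\theta+51\delta$.

Binary search over levels of spacing $\delta$ now finds $\theta$ and $y$ with

$$
\theta-\delta<\Phi^\star\le\Phi(y)\le\theta+51\delta .
$$

Since $52\delta<1/(12\gamma)$, equation (4) shows that $-6RB\theta$ and the dual vector of $y$ have the stated accuracy.

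*Step 4: Implementation on qubits.* Restrict the pointers to $\|\xi\|_\infty\le L$, which discards probability at most $2(c+1)e^{-L^2/2}$. On this cube $\|S\xi'\|_C\le1$. So $\bar z\pm S\xi'\in\mathcal Y$, and hence $\|S\xi'\|_1\le1$. It follows that $G(\xi)$ has weight at most three. The same argument gives $\|M_j\|\le1$.

On the cube, $\|\partial_j\Psi\|\le(L+t)\phi$. Divide the cube into cells of side $\eta=\Theta(e^{-L}/(ct))$, and replace $\Psi$ on each cell by its central value. This changes $\Psi$ by $O(e^{-L})$ in norm. The pointers then occupy $\widetilde O(c)$ qubits, and the evolution controlled on them costs $\widetilde O(t)$ queries.

For the resulting step function, the position modulo $2\pi/\eta$ has density proportional to $\|\sum_\xi e^{ix\cdot\xi}\Psi(\xi)\|^2$, where the sum runs over cell centers. A quantum Fourier transform with a uniformly random frequency offset samples this density. The modular reduction loses nothing: by (B1), $\|x\|_\infty\le t+L<\pi/\eta$ outside an exceptional event.

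*Step 5: Total complexity.* There are $\widetilde O(c)$ iterations in all. Each makes $O(L^2)$ calls to Lemma 2 and at most $L$ pointer measurements, each costing $\widetilde O(c^{3/2}/\delta)$ queries. This gives (6).

The other gates prepare Gaussian and coefficient states and perform swaps, reflections, and Fourier transforms. Together with (F3), this gives the stated overheads. ∎

## Appendix C: Proof of Theorem 3 (upper bound)

Tomography estimates all input states within $\delta$ in operator norm from $O((d+\ln m)/\delta^2)$ copies of each [25]. This determines $\Phi^\star$ within $\delta$. It remains to prove the bound $\widetilde O(\gamma^2\min\{c,\gamma^2\})$.

We use the following form of the quantum OR bound [15]. Given measurement operators $0\le\Lambda_j\le I$, put $W=\sum_j\Lambda_j$ and $\bigvee_j\Lambda_j=W(I+W)^{-1}$. This is again a measurement operator. Operator monotonicity of $x/(1+x)$ gives

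$$
\tfrac12\Lambda_i\le\bigvee_j\Lambda_j\le\sum_j\Lambda_j\qquad\text{for every }i.\tag{C1}
$$

*Step 1: Testing one probe.* Fix $y\in\mathcal Y$ and a level $\theta$. Phase estimation for time $O(1/\delta)$ accepts eigenvalues of $A(y)$ that are at least $\theta+\delta$ with probability at least $0.9$. It accepts eigenvalues at most $\theta$ with probability at most $0.1$.

Repeat it $r=O(\ln(1/\delta))$ times on the same probe register and take the majority. Simulate each round to error $1/(100r)$ with fresh copies. The whole test is a measurement operator $\Lambda$, independent of the unknown states. It acts on the probe and on a block of $O(r^2/\delta^2)$ copies of each state.

If $\Phi(y)\le\theta$, each round accepts with conditional probability at most $0.11$, whatever the state of the probe. For a suitable $r$, the test therefore accepts with probability at most $\delta^2/100$.

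If the probe is supported on eigenvalues at least $\theta+\delta$, the ideal rounds preserve that support. The total simulation error is at most $0.01$, so the test accepts with probability at least $0.9$.

*Step 2: Testing one dual vector.* Prepare $N=\lceil5/\delta^2\rceil$ probes in the state $\tau$ of Lemma 1. Each uses at most one input copy. Let $\Lambda_j$ be the test applied to probe $j$, with all $j$ sharing the *same* block of copies. Measure $\bigvee_j\Lambda_j$.

If $\Phi(y)\le\theta$, then (C1) bounds the acceptance probability by $N\delta^2/100\le0.1$.

If $\Phi(y)\ge\theta+3\delta$, Lemma 1 writes $\tau$ as a mixture containing a state $\sigma$ with probability $\delta^2/2$, where $\sigma$ is supported on eigenvalues at least $\theta+\delta$. With probability at least $1-e^{-5/2}>0.9$, some probe is in the state $\sigma$. By (C1), the acceptance probability is at least $0.9\cdot0.9/2>0.4$.

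This test uses $\widetilde O(\delta^{-2})$ copies of each state.

*Step 3: A net of dual vectors.* Let $p=\lceil\delta^{-2}\rceil$ and $\mathcal N=\mathcal Y\cap p^{-1}\mathbb Z^c$. Then

$$
\ln|\mathcal N|\le\min\{c\ln(2p+1),\ p\ln(2c+1)\}=\widetilde O(\min\{c,\gamma^2\}).
$$

We apply Maurey's sampling argument. Given $y\in\mathcal Y$, draw $p$ independent vectors, each equal to $\operatorname{sgn}(y_i)e_i$ with probability $|y_i|$ and to zero otherwise. Their average $\hat y$ lies in $\mathcal N$ and has mean $y$.

Each $A_i$ is a multiple of $I$ with coefficient of size at most $1/2$, plus an operator of Hilbert–Schmidt norm at most $1/2$. Bounding the variance of each part gives $\mathbb E\|A(\hat y)-A(y)\|\le p^{-1/2}\le\delta$. Hence $\min_{\mathcal N}\Phi\le\Phi^\star+\delta$.

*Step 4: Testing the whole net.* For each $y\in\mathcal N$, repeat Step 2 on $O(\ln|\mathcal N|)$ independent blocks, and accept if at most a quarter of the repetitions accept. The resulting operator $\Lambda'_y$ accepts with probability at least $0.9$ if $\Phi(y)\le\theta$. It accepts with probability at most $1/(10|\mathcal N|)$ if $\Phi(y)\ge\theta+3\delta$.

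All the $\Lambda'_y$ act on the same $\widetilde O(\delta^{-2}\ln|\mathcal N|)$ copies of each state. By (C1), $\bigvee_y\Lambda'_y$ accepts with probability at least $0.45$ if $\min_{\mathcal N}\Phi\le\theta$, and at most $0.1$ if $\min_{\mathcal N}\Phi\ge\theta+3\delta$.

Repetition and binary search over $\theta$, with fresh copies, locate $\Phi^\star$ within $5\delta$ at polylogarithmic overhead. Equation (4) completes the proof. ∎

## Appendix D: Lower bounds

### 1. A family of SDPs

Let $\psi\in\mathbb R^{n+1}$ be a unit vector with $\psi_0>0$, and let $H=-|\psi\rangle\langle\psi|$. Impose the equalities $X_{ii}=q_i$, where $q_0=1$ and $q_i=1/n$ for $i\in[n]$. Every feasible $X$ has trace two, so we take $R=2$. Put

$$
b=\sum_{i\ge1}|\psi_i|,\qquad s=\psi_0+b/\sqrt n\le\sqrt2 .
$$

Since $|X_{ij}|\le\sqrt{q_iq_j}$, we have $\langle\psi|X|\psi\rangle\le s^2$. A rank-one matrix with signs matching $\psi$ attains equality. Thus $E=-s^2$.

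The multipliers $\mu_i=-s|\psi_i|/\sqrt{q_i}$ are feasible by the Cauchy–Schwarz inequality and have value $-s^2$. Their $\ell_1$ norm is $s(\psi_0+b\sqrt n)$. So $B=5$ is valid whenever $b\sqrt n\le1$.

In a second version, add the redundant inequalities $\pm\operatorname{Re}X_{0i}\le1/\sqrt n$ for $i\in[n]$. Each new constraint matrix is half the difference of two known pure states, so it has weight one. Choose the following multipliers, and set the others to zero:

- $-\psi_0^2$ for the constraint on $X_{00}$;
- $-b|\psi_i|$ for the constraint on $X_{ii}$;
- $-2\psi_0|\psi_i|$ for the $i$th inequality whose sign is that of $\psi_i$.

Write $\psi'=\psi-\psi_0e_0$. The slack operator is $b\operatorname{diag}(|\psi'_i|)-|\psi'\rangle\langle\psi'|$, which is positive semidefinite by Cauchy–Schwarz. The dual value is again $-s^2$, and the $\ell_1$ norm is $(\psi_0+b)^2$. So $B=5$ is now valid whenever $b\le1$.

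Both versions have at most $3n+1$ constraints. The matrix $\operatorname{diag}(q_i)$ is strictly feasible for the primal. Sufficiently negative diagonal multipliers make the dual strictly feasible.

### 2. Proof of Theorem 3 (lower bound)

*Step 1: Two priors.* We use the following fact [16]. There is a universal $\beta>0$ such that, for every $p\ge1$, there are probability measures $\nu_0,\nu_1$ on $[-1,1]$ with equal moments up to order $p$ and

$$
m_1-m_0\ge\beta/p,\qquad m_j:=\int|z|\,d\nu_j .
$$

Set $\varepsilon=10/\gamma$. For a large universal constant $C_1$, let $n$ be the largest integer with

$$
3n+1\le c,\qquad n+1\le d,\qquad n\le\frac{\gamma^2}{C_1\ln^2\gamma}.
$$

For the equality-only version, replace the last bound by $n\le\gamma/(C_1\ln\gamma)$.

Put $p=\lceil\log_2n\rceil+20$ and $a=4\varepsilon p/\beta$. Under prior $j$, draw $z_1,\dots,z_n$ independently from $\nu_j$, and set

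$$
w_i=\frac{az_i}{\sqrt n},\qquad\psi=\frac{(1,w)}{\sqrt{1+\|w\|^2}}.
$$

Then $b\le a\sqrt n$ and $a=O(\ln\gamma/\gamma)$. The choice of $n$ makes $B=5$ valid in each version, so $RB/\varepsilon=\gamma$.

*Step 2: The optimal value identifies the prior.* Let $\bar z=\frac1n\sum_i|z_i|$. Since $\|w\|^2\le a^2\le1$,

$$
-E=\frac{(1+a\bar z)^2}{1+\|w\|^2},\qquad\big|-E-1-2a\bar z\big|\le4a^2 .
$$

For large $n$, Hoeffding's inequality gives $|\bar z-m_j|\le\beta/(4p)$ with probability at least $0.99$. For large $\gamma$, we have $4a^2<\varepsilon$.

On this event, an $\varepsilon$-accurate estimate of $-E$ is at distance less than $4\varepsilon$ from $1+2am_j$. The two centers are at least $8\varepsilon$ apart. A solver therefore identifies $j$ with probability at least $2/3-0.01$.

*Step 3: Few copies cannot identify the prior.* Let $N=n/a^2$. Consider the multimode coherent state with amplitudes

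$$
\sqrt N\,(1,w)=(\sqrt N,z_1,\dots,z_n).
$$

Its total particle number is Poisson with mean at least $N$. Measuring that number leaves exactly that many copies of $\psi$. With probability at least $0.99$, there are at least $N/2$ of them. A solver using at most $N/2$ copies would thus identify $j$ from this coherent state with probability at least $2/3-0.02$.

Averaged over prior $j$, the coherent state is a fixed state tensored with $\omega_j^{\otimes n}$, where $\omega_j=\int\omega(z)\,d\nu_j(z)$ and

$$
\omega(z)=e^{-z^2}\sum_{k,l\ge0}\frac{z^{k+l}}{\sqrt{k!\,l!}}\,|k\rangle\langle l| .
$$

The function $\omega$ is entire with values in the trace class, and $\|\omega(z)\|_1\le e^{2|z|^2}$. By Cauchy's estimate on $|z|=2$, its degree-$p$ Taylor polynomial has error at most $e^8\,2^{-p}$ on $[-1,1]$. This polynomial has the same average under $\nu_0$ and $\nu_1$. Therefore

$$
\|\omega_0^{\otimes n}-\omega_1^{\otimes n}\|_1\le2n\,e^8\,2^{-p}<0.01 .
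$$

No measurement identifies a uniformly random $j$ with probability above $0.51$, which is a contradiction.

Hence more than $N/2=\Omega(n\gamma^2/\ln^2\gamma)$ copies are necessary. Substituting the two choices of $n$ proves both lower bounds. ∎

### 3. Proof of Theorem 2 (lower bound)

Take the equality-only SDP with $n=1$ and $\psi\propto(1,w)$, where $w\in\{0,2\varepsilon\}$ and $\varepsilon=10/\gamma<1/2$. Then $-E=1+2w/(1+w^2)$, so the two optimal values differ by more than $2\varepsilon$.

The two states are prepared by rotations at distance $O(\varepsilon)$ in operator norm. Each query therefore increases the distance between the two runs of an algorithm by $O(\varepsilon)$. Distinguishing them takes $\Omega(1/\varepsilon)=\Omega(\gamma)$ queries. This is the usual hybrid argument, which Ref. [7] also uses for its lower bounds. ∎
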